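\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\inv}{\mathfrak{I}}
\newcommand{\sif}{\mathfrak{f}}
\newcommand{\tq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the universal profile theorem for~$(\Z/m\Z)^\times$}
\author{Claude}
\date{Autonomous unpublished manuscript}

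\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

The reduced residue classes modulo~$m$ form a finite abelian group $(\Z/m\Z)^\times$, whose order is Euler's function $\varphi(m)$ and whose exponent is Carmichael's function. Its full structure is recorded by its \emph{invariant factor orders}. These form the unique list of integers greater than~$1$, each dividing the next, such that the group is a product of cyclic groups of those orders.

Chang and Martin~\cite{CM} proved that this list begins with~$2$ for almost all~$m$, meaning all~$m$ outside a set of natural density~$0$. Martin and Simpson~\cite{MS} discovered that the later entries are nearly as predictable. They constructed a sequence of sets with one or two elements each,
\[
(\sif_i)=\bigl(\{2\},\{4,6\},\{12\},\{24,60\},\{120\},\{360,840\},\{2520\},\{5040\},\dots\bigr)
\]
(see Definition~\ref{def:sets}), with the following property.

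\begin{theorem}\label{thm:profile}
Fix $D\ge1$. For almost all~$m$, the group $(\Z/m\Z)^\times$ has at least~$D$ distinct invariant factor orders, and the $i$th smallest of them belongs to~$\sif_i$ for each $i\le D$.
\end{theorem}

Thus $2520$ almost always occurs in the list, while $8$ almost never does. Martin and Simpson also found the average order and the limiting distribution of the number of times each integer occurs.

In this article we give a short proof of all three results, which are Theorems~B.1--B.3 of~\cite{MS}. Apart from textbook probability, we quote only Mertens's estimate for primes in a fixed progression and Bertrand's postulate. The argument also improves the bound for orders such as~$8$.

\subsection{The sequences involved}

Throughout, $p$ and~$\ell$ denote primes, $q$ and~$r$ denote prime powers greater than~$1$, and $x^+=\max\{x,0\}$. We write $P_n$ and $\Ex_n$ for probability and expectation when~$m$ is uniform on $\{1,\dots,n\}$. We always take~$n$ to be large, and we put
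\[
L=\log\log n.
\]

\begin{defn}\label{def:sets}
Let $(\tq_i)=(2,3,4,5,8,7,9,16,11,\dots)$ list the prime powers by increasing totient, and by increasing size when totients agree. The set~$\sif_i$ consists of $\lcm[\tq_1,\dots,\tq_i]$ together with, if $\varphi(\tq_i)=\varphi(\tq_{i+1})$, the number $\lcm[\tq_1,\dots,\tq_{i-1},\tq_{i+1}]$. A positive integer is \emph{universal} if it lies in some~$\sif_i$, and \emph{rare} otherwise.
\end{defn}

\begin{defn}
For $i\ge1$, put
\[
\mu_i=\frac1{\varphi(\tq_i)}-\frac1{\varphi(\tq_{i+1})},\qquad
\sigma_i=\biggl(\frac1{\varphi(\tq_i)}+\frac1{\varphi(\tq_{i+1})}-\frac2{\varphi(\tq_i)\varphi(\tq_{i+1})}\biggr)^{1/2}.
\]
Let $\tau_i=\sigma_i$ if $\#\sif_i=2$ and $\tau_i=0$ if $\#\sif_i=1$, and let $\tau_0=0$.
\end{defn}

\subsection{Average multiplicities}\label{sec:intro-mean}

Let $\inv(m;d)$ be the number of times~$d$ occurs among the invariant factor orders of $(\Z/m\Z)^\times$. The constants~$\tau_i$ let us state all the singleton cases at once.

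\begin{ex}
For $\sif_7=\{2520\}$ we have $\mu_7=\frac1{24}$, $\tau_6^2=\frac5{18}$ and $\tau_8=0$, and the average of $\inv(m;2520)$ is $\frac1{24}L-\bigl(\sqrt{5/(36\pi)}+o(1)\bigr)\sqrt L$.
\end{ex}

\begin{theorem}\label{thm:mean}
Fix a positive integer~$d$.
\begin{enumerate}
\item[(a)] If $\sif_i=\{d\}$, then
\[
\Ex_n\inv(m;d)=\mu_iL-\biggl(\frac{\tau_{i-1}+\tau_{i+1}}{\sqrt{2\pi}}+o(1)\biggr)\sqrt L.
\]
If moreover $\tau_{i-1}=\tau_{i+1}=0$, then $\Ex_n\inv(m;d)=\mu_iL+O_d(1)$.
\item[(b)] If $\sif_i=\{d,d'\}$ has two elements, then $\Ex_n\inv(m;d)=\bigl(\sigma_i/\sqrt{2\pi}+o(1)\bigr)\sqrt L$.
\item[(c)] If $d$ is rare, there is $c=c(d)>0$ such that $\Ex_n\bigl(\inv(m;d)^k\bigr)\ll_{d,k}(\log n)^{-c}$ for every integer $k\ge1$.
\end{enumerate}
\end{theorem}

In part~(c), the bound in~\cite{MS} is an arbitrary fixed negative power of $\log\log n$.

\subsection{Limit laws for the multiplicities}\label{sec:intro-law}

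Let $N_0,N_1,N_2$ be independent standard normal variables. We write $\Rightarrow$ for convergence in distribution as $n\to\infty$.

\begin{ex}
Since $\sigma_7=\frac12$, the next theorem gives
\[
\frac{\inv(m;2520)-\frac1{24}L}{\frac12\sqrt L}\Rightarrow\sqrt{\tfrac{13}{18}}\,N_0-\sqrt{\tfrac5{18}}\,|N_1|.
\]
\end{ex}

\begin{theorem}\label{thm:law}
Fix a positive integer~$d$.
\begin{enumerate}
\item[(a)] If $\sif_i=\{d\}$ and $d\ne12$, then
\[
\frac{\inv(m;d)-\mu_iL}{\sigma_i\sqrt L}\Rightarrow wN_0-u|N_1|-v|N_2|,
\]
where $u=\tau_{i-1}/(2\sigma_i)$, $v=\tau_{i+1}/(2\sigma_i)$ and $w=\sqrt{1-u^2-v^2}$.
\item[(b)] The variable $\bigl(\inv(m;12)-\frac14L\bigr)/\sqrt{L/2}$ converges in distribution to the smallest coordinate of a centred normal vector with covariance matrix
\[
M=\frac18\begin{bmatrix}8&5&4&1\\5&8&-1&2\\4&-1&8&3\\1&2&3&4\end{bmatrix}.
\]
\item[(c)] If $\sif_i=\{d,d'\}$ has two elements, then
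\[
\frac{\inv(m;d)}{\sigma_i\sqrt L}\Rightarrow N_0^+
\quad\text{and}\quad
\frac{\inv(m;d)+\inv(m;d')}{\sigma_i\sqrt L}\Rightarrow|N_0|.
\]
\item[(d)] If $d$ is rare, then $\inv(m;d)=0$ for almost all~$m$.
\end{enumerate}
In \textup{(a)--(c)} the distribution functions converge at every real number, including the jump at~$0$ in~\textup{(c)}.
\end{theorem}

The law in~(a) is normal, skew-normal or doubly skew-normal according as none, one or both of $u,v$ are nonzero. Appendix~\ref{app} recovers the closed forms given in~\cite{MS}.

\subsection{Earlier work and plan of the proof}

The only earlier proof that we know is that of~\cite{MS} and Simpson's thesis~\cite{Si}. It sorts the elementary divisors of a typical group and then treats the possible patterns of ties one at a time. Its analytic inputs are Kubilius's multivariate limit theorem~\cite{Ku}, the moment estimates of Granville and Soundararajan~\cite{GS}, Pomerance's uniform estimate for reciprocals of primes in progressions~\cite{Po}, and a tail bound of Erd\H os and Nicolas~\cite{EN}.

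We keep the guiding idea of~\cite{MS}: the group is controlled by the numbers of prime factors of~$m$ that are $1$ modulo the various prime powers~$q$, and these numbers are usually ordered like $1/\varphi(q)$. We carry it out with three simplifications.
\begin{itemize}
\item An exact formula for $\inv(m;d)$, valid for all~$m$, replaces the sorting (Section~\ref{sec:algebra}).
\item One expansion of a product over primes supplies the central limit theorem and every tail bound (Sections~\ref{sec:normal} and~\ref{sec:typical}). With an elementary Chebyshev-type estimate, it replaces all four analytic inputs above.
\item One approximation, Proposition~\ref{prop:approx}, serves for universal and rare orders and for both distributions and averages. The singleton cases other than $d=12$ then come from a single computation (Sections~\ref{sec:laws} and~\ref{sec:means}).
\end{itemize}

The individual devices are classical. Formula~\eqref{eq:exact} is a form of conjugation of partitions, which Martin and Troupe~\cite{MT} applied to these groups. Lemma~\ref{lem:product}(b) is the sieve of Eratosthenes with Rankin's trick, as in Murty and Saradha~\cite{MSa}. Tail bounds from averages of $y^{\omega(m)}$ are standard; see Norton~\cite{No}. Lemma~\ref{lem:cheb} uses Erd\H os's analogue of the binomial coefficient for progressions~\cite{Er}. Proposition~\ref{prop:clt} is a known case of the multivariate Erd\H os--Kac theorem~\cite{Ku}; see Ford~\cite{Fo} for finer results. Lemma~\ref{lem:sets}(a) appears in~\cite{HM,MS}. The use of Bertrand's postulate and of sums and absolute differences in Section~\ref{sec:laws} follows~\cite{MS}.

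\section{From invariant factors to prime divisors}\label{sec:algebra}

In this section we express $\inv(m;d)$ through counts of prime divisors, and we give a test for~$d$ to be universal. The number~$1$ is rare and $\inv(m;1)=0$, so from now on $d\ge2$.

\subsection{An exact formula}

\begin{defn}
Let $R_q=R_q(m)$ be the number of invariant factor orders of $(\Z/m\Z)^\times$, counted with multiplicity, that are divisible by~$q$. Let $\omega_q=\omega_q(m)$ be the number of primes $p\mid m$ with $p\equiv1\pmod q$.
\end{defn}

\begin{ex}
The group $(\Z/455\Z)^\times$ has invariant factor orders $2,12,12$. Here $R_2=3$, $R_3=R_4=2$, and every other $R_q$ is~$0$. The multiplicities of $2$ and $12$ are the gaps $3-2$ and $2-0$.
\end{ex}

\begin{lemma}\label{lem:exact}
For all $m$ and~$q$ we have $\omega_q\le R_q\le\omega_q+2$. For all $m$ and all $d\ge2$,
\begin{equation}\label{eq:exact}
\inv(m;d)=\Bigl(\min_{q\mid d}R_q-\max_{q\nmid d}R_q\Bigr)^+.
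\end{equation}
\end{lemma}

\begin{proof}
By uniqueness of elementary divisors, $R_q$ counts the factors of order divisible by~$q$ in \emph{any} decomposition into cyclic groups. Let $q$ be a power of~$\ell$, and write $(\Z/m\Z)^\times$ as the product of the groups $(\Z/p^e\Z)^\times$ with $p^e\parallel m$. For $p\ne\ell$, this group is a $2$-group if $p=2$ and is otherwise cyclic of order $p^{e-1}(p-1)$. It therefore contributes $1$ if $q\mid p-1$ and $0$ if not. For $p=\ell$ it is a product of at most two cyclic groups. This proves the first claim.

Now list the invariant factor orders as $\lambda_1,\lambda_2,\dots$ from the largest down, and continue the list with $1$s. Since $\lambda_{j+1}\mid\lambda_j$, we have $q\mid\lambda_j$ if and only if $j\le R_q$. A positive integer is determined by the prime powers dividing it, so $\lambda_j=d$ if and only if
\[
\max_{q\nmid d}R_q<j\le\min_{q\mid d}R_q.
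\]
Counting such~$j$ gives~\eqref{eq:exact}.
\end{proof}

\subsection{Recognizing the universal orders}

We expect $R_q$ to be about $L/\varphi(q)$. The following definition picks out the prime powers that should then matter in~\eqref{eq:exact}.

\begin{defn}\label{def:AB}
Given $d\ge2$, put
\begin{align*}
a&=\max_{q\mid d}\varphi(q), & A&=\{q: q\mid d,\ \varphi(q)=a\},\\
b&=\min_{q\nmid d}\varphi(q), & B&=\{q: q\nmid d,\ \varphi(q)=b\}.
\end{align*}
\end{defn}

\begin{lemma}\label{lem:sets}\
\begin{enumerate}
\item[(a)] At most two prime powers share a totient, and two that do are coprime.
\item[(b)] The number $d$ is rare if and only if $a>b$.
\item[(c)] If $\sif_i=\{d\}$, then $a=\varphi(\tq_i)<b=\varphi(\tq_{i+1})$, and $A$ and $B$ consist of all prime powers of totient $a$ and $b$ respectively.
\item[(d)] If $\sif_i=\{d,d'\}$ has two elements, then $a=b$, and $A$ and $B$ are $\{\tq_i\}$ and $\{\tq_{i+1}\}$ in some order. The order is reversed for~$d'$.
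\item[(e)] Every element of $\sif_i$ is a proper divisor of every element of $\sif_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q=\ell^e$ with $e\ge2$, then $\ell$ is the largest prime factor of $\varphi(q)$. So each totient comes from at most one prime and at most one higher power. Also $\varphi$ strictly increases along the powers of a prime. This gives~(a).

Call a finite nonempty set of prime powers \emph{initial} if no member has larger totient than a nonmember. Such a set contains all prime power divisors of its members, so it is exactly the set of prime powers dividing its least common multiple. By~(a), the initial sets of size~$i$ are $\{\tq_1,\dots,\tq_i\}$ and, if $\varphi(\tq_i)=\varphi(\tq_{i+1})$, also $\{\tq_1,\dots,\tq_{i-1},\tq_{i+1}\}$. Hence $d\in\sif_i$ precisely when the prime powers dividing~$d$ form an initial set of size~$i$. Being initial is the condition $a\le b$, and (b)--(d) follow. Finally, (a) rules out ties at both $i$ and $i+1$, so every initial set of size~$i$ lies in every initial set of size $i+1$. This gives~(e).
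\end{proof}

\section{From prime divisors to normal distributions}\label{sec:normal}

In this section we study the normalized counts
\[
X_q=\frac{R_q-L/\varphi(q)}{\sqrt L}
\]
for fixed~$q$. We use Mertens's estimate \cite[Corollary~4.12]{MV}: for each fixed $k\ge1$,
\begin{equation}\label{eq:mertens}
\sum_{\substack{p\le x\\ k\mid p-1}}\frac1p=\frac{\log\log x}{\varphi(k)}+O_k(1)\qquad(x\ge3).
\end{equation}
Put $z=n^{1/(4L)}$. Since $\log\log z=L-\log(4L)$, we have for large~$n$
\begin{equation}\label{eq:z}
\sum_{p\le z}\frac1p\le L,\qquad
\sum_{z<p\le n}\frac1p\ll\log L,\qquad
\sum_{\substack{p\le z\\ k\mid p-1}}\frac1p=\frac L{\varphi(k)}+O_k(\log L).
\end{equation}

\subsection{Averaging a product}

\begin{lemma}\label{lem:product}
For a function $g$ on the primes, let $G_x(m)=\prod_{p\mid m,\,p\le x}(1+g(p))$.
\begin{enumerate}
\item[(a)] If $g\ge0$, then $\Ex_nG_n\le\exp\bigl(\sum_{p\le n}g(p)/p\bigr)$.
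\item[(b)] If $g$ is complex-valued and $|g|\le1$, then $\bigl|\Ex_nG_z-\prod_{p\le z}(1+g(p)/p)\bigr|\le e^{-L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $g$ multiplicatively to squarefree integers, and let $k$ run over the divisors of $\prod_{p\le x}p$. Then
\[
\Ex_nG_x=\frac1n\sum_kg(k)\Bigl\lfloor\frac nk\Bigr\rfloor
=\prod_{p\le x}\Bigl(1+\frac{g(p)}p\Bigr)-\frac1n\sum_kg(k)\Bigl\{\frac nk\Bigr\},
\]
where $\{\cdot\}$ is the fractional part. Part~(a) follows at once. For~(b), take $x=z$ and $\delta=1/\log z\in(0,1)$. Since $\{y\}\le\min\{1,y\}\le y^{1-\delta}$ for $y>0$, the last term has absolute value at most
\[
n^{-\delta}\prod_{p\le z}\Bigl(1+\frac{p^\delta}p\Bigr)\le e^{-4L}\exp\biggl(e\sum_{p\le z}\frac1p\biggr)\le e^{(e-4)L}\le e^{-L}.\qedhere
\]
\end{proof}

\subsection{Application to the counts $R_q$}

Real values of~$g$ give tail bounds, and complex values give the central limit theorem.

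\begin{prop}\label{prop:mgf}
For fixed~$q$, we have $\Ex_ne^{tX_q}\ll_qe^{2t^2}$ uniformly for real $|t|\le\sqrt L$. In particular, each moment of $|X_q|$ is bounded as $n\to\infty$.
\end{prop}

\begin{proof}
Let $\theta=t/\sqrt L$. Take $g(p)=e^\theta-1$ if $q\mid p-1$ and $g(p)=0$ otherwise. If $\theta\ge0$, then $e^{\theta\omega_q}=G_n$ and we apply Lemma~\ref{lem:product}(a). If $\theta<0$, then $e^{\theta\omega_q}\le G_z$ and we apply Lemma~\ref{lem:product}(b), noting that $e^{-L}\le\exp(\sum_{p\le z}g(p)/p)$. In both cases \eqref{eq:mertens} and~\eqref{eq:z} give
\[
\Ex_ne^{\theta\omega_q}\le2\exp\biggl((e^\theta-1)\frac L{\varphi(q)}+O_q(|\theta|\log L)\biggr).
\]
We have $e^\theta-1\le\theta+\theta^2$ for $|\theta|\le1$, and $|R_q-\omega_q|\le2$. Hence
\[
\Ex_ne^{tX_q}\ll\exp\bigl(t^2+O_q(|t|)\bigr)\ll_qe^{2t^2}.
\]
The values $t=\pm1$ bound the moments.
\end{proof}

\begin{prop}\label{prop:clt}
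For any finite set $\mathcal S$ of prime powers, $(X_q)_{q\in\mathcal S}\Rightarrow(Z_q)_{q\in\mathcal S}$, where the $Z_q$ are centred and jointly normal with
\begin{equation}\label{eq:cov}
\Cov(Z_q,Z_r)=\frac1{\varphi(\lcm[q,r])}.
\end{equation}
\end{prop}

\begin{proof}
Fix real numbers $t_q$ for $q\in\mathcal S$; implied constants may depend on these. Put
\[
h(p)=\sum_{\substack{q\in\mathcal S\\q\mid p-1}}t_q,\qquad
h_1=\sum_{q\in\mathcal S}\frac{t_q}{\varphi(q)},\qquad
h_2=\sum_{q,r\in\mathcal S}\frac{t_qt_r}{\varphi(\lcm[q,r])}.
\]
By~\eqref{eq:z}, $\sum_{p\le z}h(p)^j/p=h_jL+O(\log L)$ for $j=1,2$. In particular $h_2\ge0$, so \eqref{eq:cov} does define a covariance matrix.

Let $H(m)=\sum_{p\mid m,\,p\le z}h(p)$, and apply Lemma~\ref{lem:product}(b) with
\[
g(p)=e^{\ii h(p)/\sqrt L}-1=\frac{\ii h(p)}{\sqrt L}-\frac{h(p)^2}{2L}+O(L^{-3/2}).
\]
Since $\sum_p|g(p)/p|^2\ll1/L$, we obtain
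\[
\Ex_ne^{\ii H/\sqrt L}=\exp\biggl(\sum_{p\le z}\frac{g(p)}p+o(1)\biggr)+o(1)=e^{\ii h_1\sqrt L-h_2/2}+o(1).
\]
The primes above~$z$ are negligible, because Lemma~\ref{lem:exact} and~\eqref{eq:z} give
\[
\Ex_n\biggl|\sum_{q\in\mathcal S}t_qX_q-\frac{H-h_1L}{\sqrt L}\biggr|\ll\frac1{\sqrt L}\biggl(1+\sum_{z<p\le n}\frac1p\biggr)=o(1).
\]
As $|e^{\ii x}-e^{\ii y}|\le|x-y|$, it follows that $\Ex_n\exp(\ii\sum t_qX_q)\to e^{-h_2/2}$. L\'evy's continuity theorem \cite[\S29]{Bi} completes the proof.
\end{proof}

\section{Typical integers}\label{sec:typical}

Formula~\eqref{eq:exact} involves infinitely many~$q$. In this section we control them all at once, and so reduce~\eqref{eq:exact} to the at most four prime powers in $A\cup B$.

\subsection{All moduli at once}

A crude uniform estimate is enough.

\begin{lemma}\label{lem:cheb}
Uniformly in~$q$, we have $\displaystyle\sum_{p\le n,\ q\mid p-1}\frac1p\ll\frac{L\log q}q$.
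\end{lemma}

\begin{proof}
For an integer $K\ge2$, consider
\[
C=\frac{q^K}{K!}\prod_{k=1}^K(1+kq)\le q^K(q+1)^K\le q^{3K}.
\]
This is an integer. Indeed, if $\ell\mid q$, then the power of~$\ell$ in $K!$ divides $q^K$. If $\ell\nmid q$, then each $\ell^j$ divides at least $\lfloor K/\ell^j\rfloor$ of the numbers $1+kq$.

Every prime $1+kq$ with $K/2<k\le K$ exceeds~$K$ and therefore divides~$C$. There are thus at most $3K\log q/\log K$ such primes, and their reciprocals sum to at most $6\log q/(q\log K)$. Sum this over $K=2^j$ with $1\le j\le1+\log n/\log2$, and add $1/q$ for $k=1$.
\end{proof}

\begin{prop}\label{prop:typical}
Fix $0<\ep\le1$. Call $m\le n$ \emph{typical} if $|R_q-L/\varphi(q)|\le\ep L$ for every prime power~$q$. Then $P_n(m\text{ is not typical})\ll_\ep(\log n)^{-\ep^2/8}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cheb}, we can choose $Q=Q(\ep)\ge e^{4/\ep}$ so that every $q>Q$ satisfies
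\[
\frac1{\varphi(q)}\le\ep\qquad\text{and}\qquad\sum_{p\le n,\ q\mid p-1}\frac1p\le\frac L{\sqrt q}.
\]
For each $q\le Q$, Markov's inequality and Proposition~\ref{prop:mgf} with $t=\pm\ep\sqrt L/4$ give $P_n(|X_q|>\ep\sqrt L)\ll_qe^{-\ep^2L/8}$.

For $q>Q$, the required inequality can fail only if $\omega_q>\ep L-2$. Lemma~\ref{lem:product}(a), with $g(p)=\sqrt q-1$ when $q\mid p-1$ and $g(p)=0$ otherwise, gives $\Ex_nq^{\omega_q/2}\le e^L$. So once $\ep L\ge6$, Markov's inequality yields
\[
\sum_{q>Q}P_n(\omega_q>\ep L-2)\le e^L\sum_{q>Q}q^{1-\ep L/2}\le e^LQ^{3-\ep L/2}\sum_qq^{-2}\le Q^3e^{-L}.\qedhere
\]
\end{proof}

\subsection{Approximating the multiplicity}

\begin{prop}\label{prop:approx}
Fix $d\ge2$. In the notation of Definition~\ref{def:AB}, let
\[
J=\min_{q\in A}R_q-\max_{q\in B}R_q
\qquad\text{and}\qquad
\inv^*=\begin{cases}J,&\text{if }a<b,\\ J^+,&\text{if }a=b,\\ 0,&\text{if }a>b.\end{cases}
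\]
There is $c=c(d)>0$ such that $\Ex_n\bigl(|\inv(m;d)-\inv^*|^k\bigr)\ll_{d,k}(\log n)^{-c}$ for every $k\ge1$. In particular, $P_n(\inv(m;d)\ne\inv^*)\to0$.
\end{prop}

\begin{proof}
Let $y=\max\{a,b\}$ and $\ep=1/(3y(y+1))$, and suppose that~$m$ is typical. If $\varphi(q)\le y$ and $\varphi(q)<\varphi(r)$, then $1/\varphi(q)-1/\varphi(r)\ge3\ep$, and so $R_q>R_r$. Hence the minimum in~\eqref{eq:exact} is attained on~$A$ and the maximum on~$B$, giving $\inv(m;d)=J^+$. For the same reason, $J>0$ if $a<b$ and $J<0$ if $a>b$. Thus $\inv(m;d)=\inv^*$ for typical~$m$.

For every~$m$, both $\inv(m;d)$ and $|\inv^*|$ are at most $\sum_{q\in A\cup B}R_q$, whose $(2k)$th moment is $O_{d,k}(L^{2k})$ by Proposition~\ref{prop:mgf}. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:typical}, the expectation is $\ll_{d,k}L^k(\log n)^{-\ep^2/16}$, so we may take $c=\ep^2/17$. The last claim holds because $\inv(m;d)-\inv^*$ is an integer.
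\end{proof}

\section{Distributions of the multiplicities}\label{sec:laws}

We now prove Theorems~\ref{thm:law} and~\ref{thm:profile}. Let $d\in\sif_i$. By Lemma~\ref{lem:sets} we have $1/a-1/b=\mu_i$. So Proposition~\ref{prop:clt} and the continuous mapping theorem give
\begin{equation}\label{eq:W}
W_n:=\frac{J-\mu_iL}{\sqrt L}=\min_{q\in A}X_q-\max_{q\in B}X_q\ \Rightarrow\ W:=\min_{q\in A}Z_q-\max_{q\in B}Z_q.
\end{equation}

\subsection{Identifying the limit}

If $\#\sif_j=2$, then $\tq_j$ and $\tq_{j+1}$ are coprime, and \eqref{eq:cov} gives
\begin{equation}\label{eq:tie}
\Var(Z_{\tq_j}-Z_{\tq_{j+1}})=\sigma_j^2>0.
\end{equation}
So if $\#\sif_i=2$, then $W$ has the law of $\sigma_iN_0$, by Lemma~\ref{lem:sets}(d). The next lemma treats singletons.

\begin{lemma}\label{lem:W}
If $\sif_i=\{d\}$, then $W$ has no atoms and $\Ex W=-(\tau_{i-1}+\tau_{i+1})/\sqrt{2\pi}$. Moreover, $W/\sigma_i$ has the limit law stated in Theorem~\ref{thm:law}\textup{(a)} if $d\ne12$, and that in Theorem~\ref{thm:law}\textup{(b)} if $d=12$.
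\end{lemma}

\begin{proof}
Write $A=\{q,q'\}$ and $B=\{r,r'\}$, repeating an element if the set has only one. Then $W$ is the minimum of the differences $Z_s-Z_t$ with $s\in A$ and $t\in B$. Each difference is normal and nonconstant, since $\Var Z_s\ne\Var Z_t$, so $W$ has no atoms. Also
\[
W=Y-|U|-|V|,\quad\text{where}\quad Y=\frac{Z_q+Z_{q'}-Z_r-Z_{r'}}2,\quad U=\frac{Z_q-Z_{q'}}2,\quad V=\frac{Z_r-Z_{r'}}2.
\]
By Lemma~\ref{lem:sets}(c) and~\eqref{eq:tie}, $U$ and $V$ have standard deviations $\tau_{i-1}/2$ and $\tau_{i+1}/2$. Since $\Ex|N_0|=\sqrt{2/\pi}$, the formula for $\Ex W$ follows.

Suppose that $d\ne12$, or equivalently $a\ne2$. We claim that $\Cov(Z_s,Z_t)=1/(ab)$ for all $s\in A$ and $t\in B$. This is immediate if $a=1$, when $A=\{2\}$ and $B=\{3,4\}$. If $a\ge3$, we use Bertrand's postulate~\cite{Ch}: for each integer $N\ge4$ there is a prime in $(N,2N-2)$. Taking $N=a+1$ shows that $b<2a$. The totients of distinct powers of a prime differ by a factor of at least~$2$, so $s$ and $t$ are coprime and the claim follows.

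By the claim, the joint law of the four variables is unchanged when $Z_q$ and $Z_{q'}$ are exchanged. This negates $U$ and fixes $Y$ and~$V$. Exchanging $Z_r$ and $Z_{r'}$ likewise negates only~$V$. Hence $Y,U,V$ are uncorrelated, and therefore independent. Their variances sum to
\[
\Var(Y+U-V)=\Var(Z_q-Z_r)=\frac1a+\frac1b-\frac2{ab}=\sigma_i^2.
\]
So $W/\sigma_i$ has the law of $wN_0-u|N_1|-v|N_2|$.

If $d=12$, then $A=\{3,4\}$, $B=\{5,8\}$, $\mu_3=\frac14$ and $\sigma_3^2=\frac12$. Thus $W/\sigma_3$ is the smallest coordinate of $\sqrt2\,(Z_3-Z_5,\,Z_3-Z_8,\,Z_4-Z_5,\,Z_4-Z_8)$, and \eqref{eq:cov} shows that this vector has covariance matrix~$M$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:law} and~\ref{thm:profile}}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By Proposition~\ref{prop:approx} we may replace $\inv(m;d)$ by~$\inv^*$. If $d$ is rare, then $\inv^*=0$, which proves~(d). If $\sif_i=\{d\}$, then $\inv^*=\mu_iL+W_n\sqrt L$, so (a) and~(b) follow from~\eqref{eq:W} and Lemma~\ref{lem:W}. The distribution functions converge everywhere because $W$ has no atoms.

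If $\sif_i=\{d,d'\}$, then by Lemma~\ref{lem:sets}(d), with probability tending to~$1$,
\begin{equation}\label{eq:pair}
\inv(m;d)=W_n^+\sqrt L\qquad\text{and}\qquad\inv(m;d')=(-W_n)^+\sqrt L,
\end{equation}
where $W_n/\sigma_i\Rightarrow N_0$. The sum of these two quantities is $|W_n|\sqrt L$. For every $x\ge0$, including $x=0$, we have $P_n(W_n^+\le\sigma_ix)=P_n(W_n\le\sigma_ix)\to P(N_0\le x)$, and $P_n(|W_n|\le\sigma_ix)\to P(|N_0|\le x)$. For $x<0$ the probabilities vanish. This proves~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
For each~$i$, almost all~$m$ have exactly one distinct invariant factor order in~$\sif_i$. For a singleton this holds because $\mu_i>0$ and $W_n$ converges in distribution, so that $P_n(\inv^*>0)\to1$. For a doubleton it follows from~\eqref{eq:pair}, because $P_n(W_n=0)\to0$. Almost all~$m$ also avoid the finitely many rare orders below $\max\sif_D$. By Lemma~\ref{lem:sets}(e), the $D$ smallest distinct orders then lie in $\sif_1,\dots,\sif_D$ respectively.
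\end{proof}

\section{Proof of the theorem in Section~\ref{sec:intro-mean}}\label{sec:means}

The averages require no further estimates.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Part~(c) is the case $a>b$ of Proposition~\ref{prop:approx}. For $d\in\sif_i$, that proposition gives $\Ex_n\inv(m;d)=\Ex_n\inv^*+o(1)$. Since $|W_n|\le\sum_{q\in A\cup B}|X_q|$, Proposition~\ref{prop:mgf} shows that $\Ex_n(W_n^2)$ is bounded. So the $W_n$ are uniformly integrable, and \eqref{eq:W} implies that $\Ex_nW_n\to\Ex W$ and $\Ex_nW_n^+\to\Ex W^+$ \cite[\S25]{Bi}. Lemma~\ref{lem:W} now gives the first claim in~(a), and $\Ex N_0^+=1/\sqrt{2\pi}$ gives~(b).

Finally, if $\sif_i=\{d\}$ and $\tau_{i-1}=\tau_{i+1}=0$, then $\inv^*=R_{\tq_i}-R_{\tq_{i+1}}$. By Lemma~\ref{lem:exact} and~\eqref{eq:mertens},
\[
\Ex_nR_q=\frac1n\sum_{p\le n,\ q\mid p-1}\Bigl\lfloor\frac np\Bigr\rfloor+O(1)=\frac L{\varphi(q)}+O_q(1),
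\]
and so $\Ex_n\inv^*=\mu_iL+O_d(1)$.
\end{proof}

\appendix

\section{Closed forms of the limit laws}\label{app}

We check that Theorem~\ref{thm:law}(a) agrees with the formulas in~\cite{MS}. Nothing above depends on this appendix. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\eta(x)=\erf(\ii x)$. As in~\cite{MS}, put
\[
\nu_i^2=\frac1{\varphi(\tq_i)}-\frac1{\varphi(\tq_i)^2},\qquad
\sigma_{i;k,l}^2=\frac1{\varphi(\tq_i)^k}+\frac1{\varphi(\tq_{i+1})^l}-\frac2{\varphi(\tq_i)\varphi(\tq_{i+1})}.
\]
Then $\sigma_i^2=\nu_i^2+\nu_{i+1}^2+\mu_i^2$, and
\begin{equation}\label{eq:dict}
\sigma_{i;2,1}^2=\sigma_i^2-\nu_i^2,\qquad
\sigma_{i;1,2}^2=\sigma_i^2-\nu_{i+1}^2,\qquad
\sigma_{i;2,2}^2=\sigma_i^2-\nu_i^2-\nu_{i+1}^2.
\end{equation}
When nonzero, $u=\nu_i/(\sqrt2\sigma_i)$ and $v=\nu_{i+1}/(\sqrt2\sigma_i)$. In particular $w^2\ge\frac12$.

\subsection*{Characteristic functions}
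Completing the square gives $\Ex e^{s|N_1|}=e^{s^2/2}\bigl(1+\erf(s/\sqrt2)\bigr)$ for real~$s$, and hence for complex~$s$ by analytic continuation. So $wN_0-u|N_1|-v|N_2|$ has characteristic function
\[
\chi_{u,v}(t)=e^{-t^2/2}\bigl(1-\eta(ut/\sqrt2)\bigr)\bigl(1-\eta(vt/\sqrt2)\bigr).
\]
The nonzero arguments of~$\eta$ are $\nu_it/(2\sigma_i)$ and $\nu_{i+1}t/(2\sigma_i)$, as in~\cite{MS}.

\subsection*{One adjacent doubleton}
The skew-normal law~\cite{Az} with parameter~$\alpha$ has density $2\phi(x)\Phi(\alpha x)$ and distribution function $\Phi(x;\alpha)=\Phi(x)-2\mathbf T(x,\alpha)$, where
\[
\mathbf T(x,\alpha)=\frac1{2\pi}\int_0^\alpha e^{-(1+t^2)x^2/2}\frac{dt}{1+t^2}.
\]
Suppose that $v=0$. We recall the standard representation of this law (see~\cite{He}). The variables $N=wN_0-uN_1$ and $N'=uN_0+wN_1$ are independent standard normals, and $N_1=wN'-uN$. The law of $wN_0-u|N_1|$ is that of~$N$ conditioned on $N_1>0$, that is, on $N'>uN/w$. Its density is therefore $2\phi(x)\Phi(-ux/w)$. For $u\ne0$, \eqref{eq:dict} shows that the parameter $-u/w$ equals $-\nu_i/\sqrt{\sigma_i^2+\sigma_{i;2,1}^2}$. In the same way, when $u=0$ and $v\ne0$ the parameter is $-\nu_{i+1}/\sqrt{\sigma_i^2+\sigma_{i;1,2}^2}$.

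\subsection*{Two adjacent doubletons}
With $s^2=s_1^2+s_2^2+s_3^2$, the function used in~\cite{MS} is
\begin{multline*}
\mathbf U(x;s_1,s_2,s_3)=\Phi\Bigl(\frac xs\Bigr)+2\mathbf T\Bigl(\frac xs,\frac{s_2}{\sqrt{s^2-s_2^2}}\Bigr)+2\mathbf T\Bigl(\frac xs,\frac{s_3}{\sqrt{s^2-s_3^2}}\Bigr)\\
+\lim_{y\to-\infty}\lim_{T\to\infty}\frac1{2\pi}\int_{-T}^T\frac{e^{-\ii ty}-e^{-\ii tx}}{\ii t}\,e^{-s^2t^2/2}\,\eta\Bigl(\frac{s_2t}{\sqrt2}\Bigr)\eta\Bigl(\frac{s_3t}{\sqrt2}\Bigr)\,dt.
\end{multline*}
Apply L\'evy's inversion formula \cite[\S26]{Bi} to the identity
\[
\chi_{u,v}(t)=\chi_{u,0}(t)+\chi_{0,v}(t)-\chi_{0,0}(t)+e^{-t^2/2}\eta(ut/\sqrt2)\,\eta(vt/\sqrt2).
\]
By the preceding case, the distribution function is $\mathbf U(x;w,u,v)$, which by rescaling equals $\mathbf U(4x;4w,4u,4v)$. Finally, \eqref{eq:dict} gives
\begin{align*}
4w&=2\sigma_i^{-1}\bigl(\sigma_i^2+\sigma_{i;1,2}^2+\sigma_{i;2,1}^2+\sigma_{i;2,2}^2\bigr)^{1/2},\\
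4u&=2\sigma_i^{-1}\bigl(\sigma_i^2+\sigma_{i;1,2}^2-\sigma_{i;2,1}^2-\sigma_{i;2,2}^2\bigr)^{1/2},\\
4v&=2\sigma_i^{-1}\bigl(\sigma_i^2-\sigma_{i;1,2}^2+\sigma_{i;2,1}^2-\sigma_{i;2,2}^2\bigr)^{1/2},
\end{align*}
which are the parameters stated in~\cite{MS}.

\end{document}
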